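# Time-periodic flows of a compressible viscous fluid coupled to an undamped plate, in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreml, Mácha, Nečasová and Trifunović constructed time-periodic weak solutions for a two-dimensional compressible fluid containing a viscoelastic beam. We remove both the structural damping and the restriction to two dimensions. For a purely elastic structure and arbitrarily large forces, we obtain solutions for all γ > 1 in dimension two and for γ > 7/3 in dimension three. In dimension three, γ > 5/3 suffices if the body force is a gradient, and γ > 3/2 suffices for small forces.

## 1. Setting and results

### 1.1 The model

Let $d\in\{2,3\}$, let $\omega$ be a rectangular $(d-1)$-dimensional torus, and let $\mathbb T$ be a circle. Put $\Omega=\omega\times\mathbb T$, $I=\mathbb R/T\mathbb Z$ and $Q=I\times\Omega$. All functions are thus periodic in time. We write $(x,z)\in\Omega$ and $u=(u_\parallel,u_d)$.

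The plate (a beam if $d=2$) is the graph $z=\eta(t,x)$, taken modulo the vertical period. Its complement in $Q$ is denoted $Q^\eta$. The equations are
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}\mathbb S(\nabla u)+\rho F\quad\text{in }Q^\eta,\\
\eta_{tt}+\Delta^2\eta-\nu\Delta\eta_t=f+f_{\rm fl},\qquad u(t,x,\eta(t,x))=\eta_te_d .
\end{gathered}
$$
Here $p=\rho^\gamma$, $f_{\rm fl}$ is the vertical force exerted by the fluid, and
$$\mathbb S(\nabla u)=\mu\big(\nabla u+\nabla u^T-\tfrac2d\operatorname{div}u\,\mathbb I\big)+\mu_b\operatorname{div}u\,\mathbb I,\qquad \mu>0,\ \mu_b\ge0 .$$
The damping coefficient is $\nu\ge0$. The purely elastic case is $\nu=0$.

The boundary conditions of the plate are given by a closed subspace $V\subset H^2(\omega)$. We assume:

* $V\supset C_c^\infty(O)$ for some nonempty open set $O$;
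* all elements of $V$ vanish at a fixed point if $d=2$, and on a fixed nonconstant continuous curve if $d=3$.

Then $\|\psi\|_{H^2}\le C\|\Delta\psi\|_2$ on $V$. Structures pinned or clamped along the boundary of the periodicity cell are included.

We assume $F\in L^2(I;L^\infty(\Omega))$ and $f\in L^2(I\times\omega)$. Define
$$
\begin{aligned}
E(t)&=\int_\Omega\Big(\tfrac12\rho|u|^2+\tfrac{\rho^\gamma}{\gamma-1}\Big)+\tfrac12\int_\omega\big(|\eta_t|^2+|\Delta\eta|^2\big),\qquad
W(t)=\int_\Omega\rho u\cdot F+\int_\omega f\eta_t,\\
\mathcal R(\varphi)&=\int_Q\big(\mathbb S(\nabla u)-\rho u\otimes u\big):\nabla\varphi-\rho u\cdot\partial_t\varphi-\rho F\cdot\varphi .
\end{aligned}
$$
We write $L^pX=L^p(I;X)$ and $\operatorname{tr}_\eta u=u(t,x,\eta(t,x))$.

**Definition.** A *weak solution of mass $m$* is a triple with $\rho\ge0$, $\int_\Omega\rho=m$, $u\in L^2H^1$, $\eta\in L^\infty V$, $\sqrt\nu\,\nabla\eta_t\in L^2$ and $E\in L^\infty(I)$, satisfying the following.

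* **(S1)** $\operatorname{tr}_\eta u=\eta_te_d$.
* **(S2)** $\partial_tB(\rho)+\operatorname{div}(B(\rho)u)+(\rho B'(\rho)-B(\rho))\operatorname{div}u=0$ in $\mathcal D'(Q)$, for all $B\in C[0,\infty)\cap C^1(0,\infty)$ such that $\rho B'-B$ is bounded and continuous on $[0,\infty)$.
* **(S3)** $\int_Qp\operatorname{div}\varphi=\mathcal R(\varphi)$ for $\varphi\in C_c^\infty(Q^\eta)$.
* **(S4)** $\int_{I\times\omega}(\Delta\eta\Delta\psi+\nu\nabla\eta_t\cdot\nabla\psi-\eta_t\psi_t-f\psi)+\mathcal R(\psi e_d)=0$ for $\psi\in C^1(I;V)$.
* **(S5)** $\dot E+\int_\Omega\mathbb S(\nabla u):\nabla u+\nu\|\nabla\eta_t\|_2^2\le W$ in $\mathcal D'(I)$.

Conditions (S3) and (S4) imply the coupled momentum equation of [8], which is tested with smooth pairs satisfying $\operatorname{tr}_\eta\varphi=\psi e_d$. Indeed, $\varphi-\psi e_d$ is Lipschitz and vanishes on the graph. Cutting it off by functions of the distance to the graph gives uniformly Lipschitz approximations, so it is admissible in (S3).

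### 1.2 Previous results

To my knowledge, the best result for this problem is that of Kreml, Mácha, Nečasová and Trifunović [8]. They prove existence for $d=2$, $\gamma>1$, $V=\{\psi:\psi(0)=0\}$ and $\nu=1$. They name the dimension and the viscoelasticity as limitations caused by their pressure estimate.

For *incompressible* fluids, periodic weak solutions with undamped plates are due to Mîndrilă and Schwarzacher [12] and Mîndrilă [11], under restrictions on the size of the data. A steady three-dimensional compressible problem is solved in [13], for a hard-sphere pressure and a sufficiently stiff plate. Without a structure, periodic compressible flows in three dimensions were constructed in [4], and for $\gamma>5/3$ in [2]. For the initial value problem with an undamped structure in three dimensions, the existence theorems of [1, 10] require $\gamma>12/7$.

### 1.3 New results

**Theorem 1.** *Let $\nu\ge0$ and $m>0$. A weak solution of mass $m$ exists in each of the following cases.*

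* **(a)** *$d=2$, $\gamma>1$, and $F,f$ are arbitrary.*
* **(b)** *$d=3$, $\gamma>7/3$, and $F,f$ are arbitrary.*
* **(c)** *$d=3$, $\gamma>5/3$, $f$ is arbitrary, and $F=\nabla\Psi$ with $\Psi\in W^{1,\infty}(Q)$, for example $F=0$.*
* **(d)** *$d=3$, $\gamma>3/2$, and $\|F\|_{L^2L^\infty}+\|f\|_{L^2}\le c_*$, where $c_*>0$ depends only on the other data.*

**Theorem 2.** *In cases (a)–(c), every weak solution satisfies $\|E\|_{L^\infty}\le C_*$. The constant depends only on $I,\Omega,V,\gamma,\mu,\mu_b,m$ and on upper bounds for $\nu$ and for the norms of $F$, $f$ and, in case (c), $\Psi$. As $\nu\to0$, weak solutions converge along a subsequence to a weak solution with $\nu=0$, and their energies converge in $\mathcal D'(I)$.*

Case (a) contains the theorem of [8] and is new for $\nu=0$. Cases (b)–(d) are new for every $\nu\ge0$. I do not claim that the exponents in (b) and (c) are optimal.

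There are three main new ingredients.

1. For $\nu=0$, the plate velocity has no trace on the pinned set, so the Poincaré argument of [8] fails. Lemma 3.1 recovers that inequality from the equations, with an arbitrarily small power loss.
2. The pressure is estimated with test fields adapted to a plate of slope about $\|E\|_\infty^{1/2}$ (§3.3–3.5).
3. We construct solutions with forces that are switched off at large energy. The a priori bound is then needed only for exact weak solutions.

From [8] we take the test fields $\eta e_d$ and $g(z-\eta)e_d$ and the penalization of (S1). The regularized continuity equation is that of [5, 8]. Compactness of the density follows Lions [9] and Feireisl [3, 7].

To lighten notation, the proofs are written with all periods equal to 1. Other periods change only constants and normalizations of averages. Throughout, $\gamma>d/2$.

## 2. Preliminaries

Write $\bar w(x)=\int w\,dz$ and $w^*(x)=\operatorname{ess\,sup}_z|w|$. A function $w\in H^1(\Omega)$ is continuous on almost every vertical line. This defines $\operatorname{tr}_\eta w$, and $|\operatorname{tr}_\eta w|\le w^*$. If $\|\eta-\hat\eta\|_\infty\le1$, then
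$$\|\operatorname{tr}_\eta w-\operatorname{tr}_{\hat\eta}w\|_2\le\|\eta-\hat\eta\|_\infty^{1/2}\|\partial_zw\|_2.\tag{2.1}$$

**Lemma 2.1.** *We have $\|w^*\|_2^2\lesssim\|w\|_2\|w\|_{H^1}$. Also $\|w^*\|_q\lesssim\|w\|_{H^1}$ for all $q<\infty$ if $d=2$, and for $q=4$ if $d=3$. If $d=3$ and $g=g(x)$, then*
$$\|gw\|_{L^3(\Omega)}\lesssim\|g\|_{L^4(\omega)}\|w\|_{H^1}.\tag{2.2}$$

*Proof.* For the first claims, integrate $(w^*)^q\le\overline{|w|^q}+q\,\overline{|w|^{q-1}|\partial_zw|}$ and use $H^1\subset L^{2q-2}$. For the last, the Sobolev and Minkowski inequalities give
$$\|w\|_{L^{12}_xL^3_z}\lesssim\|\langle\partial_z\rangle^{1/6}w\|_{L^{12}_xL^2_z}\le\|\langle\partial_z\rangle^{1/6}w\|_{L^2_zL^{12}_x}\lesssim\|\langle\nabla_x\rangle^{5/6}\langle\partial_z\rangle^{1/6}w\|_2\lesssim\|w\|_{H^1}.$$
Now apply Hölder's inequality in $x$. ∎

For large finite $q$, let $(q_1,q_2)=(q,q)$ if $d=2$ and $(q_1,q_2)=(6,4)$ if $d=3$. Given a weak solution, put $U=1+\|u\|_{L^2H^1}$. By (S1),
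$$\|\eta_t\|_{L^2L^{q_2}}\lesssim U.\tag{2.3}$$
Let $Y_q=L^2L^{q_1}+L^2(L^{q_2}_xL^\infty_z)$ and
$$N_q(\varphi)=\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^\infty L^q}+U^{-1}\|\partial_t\varphi\|_{Y_q}.$$
Apply the Hölder and Sobolev inequalities and (2.2) to each term of $\mathcal R$. This gives
$$|\mathcal R(\varphi)|\le C_q\big(1+\|\rho\|_{L^\infty L^r}\big)U^2N_q(\varphi),\qquad \frac1r=\frac2d-\frac3q.\tag{2.4}$$
Note that $r<\gamma$ for large $q$.

**Lemma 2.2.** *Identity (S3) also holds for*

1. *fields $\varphi$ compactly supported in $Q^\eta$, with bounded divergence and $N_q(\varphi)<\infty$ for all large $q$;*
2. *$\varphi=g(z-\eta)e_d$, where $g\in C^1(\mathbb T)$ and $g(0)=0$.*

*Identity (S4) holds for $\psi\in L^\infty V$ with $\psi_t\in L^2L^{q_2}$ for all large $q$. In particular it holds for $\psi=\eta$.*

*Proof.* For 1, mollify in space and time. For (S4), mollify in time. The bounds behind (2.4) allow passage to the limit.

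For 2, first suppose that $g$ vanishes near 0. Then 1 applies, since $\eta$ is continuous and $\operatorname{div}\varphi=g'(z-\eta)$. A general $g$ agrees outside $(-1/j,1/j)$ with such a function $g_j$, with $g_j'$ uniformly bounded. Use dominated convergence. ∎

## 3. The a priori bound

Consider a weak solution in one of the cases (a)–(c). Put
$$\mathcal E=2+\|E\|_{L^\infty},\qquad R=\mathcal E^{1/(\gamma-1)},\qquad D=\int_I\big(\|\nabla u\|_2^2+\nu\|\nabla\eta_t\|_2^2\big).$$
We may assume that $\mathcal E$ is large. Constants depend only on the quantities in Theorem 2 and on auxiliary exponents. The symbol $o(\cdot)$ refers to $\mathcal E\to\infty$, with the same uniformity. We write
$$A\lessapprox B\quad\text{if}\quad A\le C_\epsilon\,\mathcal E^\epsilon B\ \text{ for every }\epsilon>0.$$

Interpolation between mass and energy gives
$$\|\rho\|_{L^\infty L^r}\lesssim R^{1-1/r}\qquad(1\le r\le\gamma).\tag{3.1}$$
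On the torus, $\int\mathbb S(\nabla u):\nabla u\ge\mu\|\nabla u\|_2^2$. Also $\int_I|W|\lesssim\mathcal E^{1/2}$, because $\int\rho|u|\le(2mE)^{1/2}$. So (S5) yields
$$D\lesssim\int_IW\lesssim\mathcal E^{1/2},\qquad \mathcal E\le\int_IE+C\mathcal E^{1/2}.\tag{3.2}$$
To bound $\mathcal E$, it therefore suffices to prove $\int_IE=o(\mathcal E)$.

### 3.1 A Poincaré inequality without damping

**Lemma 3.1.** $U^2\lessapprox1+D$.

*Proof.* Write $u=c(t)+v$ with $\int_\Omega v=0$, and put $N(t)=\|\nabla u\|_2$. By (S1) and Lemma 2.1,
$$|c_\parallel|\lesssim N,\qquad |c_d|\lesssim N+\mathcal E^{1/2}.$$
We must improve the second bound. We find two approximations of $c_d$ and show that their product has bounded time integral.

*First approximation: a weighted momentum.* Partition $\omega$ into cubes $\mathsf C$ of side $\kappa$. Let $n=1+\bar\rho$. Let $n_\kappa$ be its mollification in $x$ at scale $\kappa$, by a nonnegative kernel that is positive on the ball of radius 2. Fix $0\le\psi_0\in C_c^\infty(O)$, not identically zero, and put $\psi=\psi_0/n_\kappa$.

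On each cube, $n_\kappa\gtrsim|\mathsf C|^{-1}\int_{\mathsf C}n$. Hence $\int_{\mathsf C}n\psi\lesssim|\mathsf C|$. By Cauchy–Schwarz, $\int\psi\ge(\int\psi_0^{1/2})^2/(1+m)$. Thus $\alpha(t)=\int_\omega n\psi$ is bounded above and below by positive constants.

Let $\Pi$ denote averaging in $x$ over the cubes. Interpolating $\|v-\Pi v\|_2\lesssim\kappa N$ with the Sobolev inequality gives $\|v-\Pi v\|_{\gamma'}\lesssim\kappa^\sigma N$ for some $\sigma>0$. Therefore
$$\int_\Omega\rho|v|\psi\lesssim\sum_{\mathsf C}\Big(\frac1{|\mathsf C|}\int_{\mathsf C}v^*\Big)\int_{\mathsf C}\bar\rho\psi+\|\rho\|_\gamma\kappa^\sigma N\lesssim N,$$
once we fix $\kappa\simeq\mathcal E^{-1/\sigma}$. By (S1), it follows that
$$j(t):=\int_\omega(\eta_t+\overline{\rho u_d})\psi\quad\text{satisfies}\quad|j-\alpha c_d|\lesssim N.\tag{3.3}$$
Moreover $\partial_tn=-\operatorname{div}_x\overline{\rho u_\parallel}$. So the norm of $\psi$ in $W^{1,\infty}(I;C^2)$ is bounded by a fixed power of $\mathcal E$.

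*Second approximation: the velocity near the pinned set.* Let $0<\tau<1$. If $d=2$, let $A_\tau=(x_0,x_0+\tau)$, where $x_0$ is the pinned point. If $d=3$, the pinned curve contains, after possibly exchanging coordinates, a Borel graph $x_1=\vartheta(x_2)$ over an interval $J$. In that case let
$$A_\tau=\{x_2\in J,\ 0<x_1-\vartheta(x_2)<\tau\}.$$
Let $e(t)$ be the mean of $\eta$ over $A_\tau$. Use $H^2\subset C^{1/2}$, (S1), and the two-dimensional case of Lemma 2.1, applied on the slices $x_2=\text{const}$ if $d=3$. We obtain
$$|e|\lesssim(\tau\mathcal E)^{1/2},\qquad|\dot e-c_d|\le C_q\tau^{-1/q}N\quad\text{for all }q<\infty.\tag{3.4}$$

*Conclusion.* Test (S4) with $e\psi$. Every term except $\int_I\dot e\,j$ contains the undifferentiated factor $e$. By (3.2) and the bound on $\psi$,
$$\Big|\int_I\dot e\,j\Big|\lesssim\tau^{1/2}\mathcal E^k,$$
with $k$ independent of $\tau$ and $q$. Choose $\tau=\mathcal E^{-2k}$. By (3.3) and (3.4), $\dot e\,j\ge\frac\alpha2c_d^2-C_q\tau^{-2/q}N^2$. Hence $\int_Ic_d^2\le C_q(1+\mathcal E^{4k/q}D)$ for every large $q$. ∎

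### 3.2 Kinetic and elastic energy

We have $\int_IW\lesssim(1+\|\rho\|_{L^\infty L^r})U$, for any $r>1$ if $d=2$ and for $r=6/5$ if $d=3$. In case (c), the continuity equation gives $\int_Q\rho u\cdot\nabla\Psi=-\int_Q\rho\,\partial_t\Psi$, so $\int_IW\lesssim U$.

Put $K=R^{1-2/d}U^2$. Lemma 3.1, (3.1) and (3.2) give the following bounds.

| Case | $U\lessapprox$ | $K\lessapprox$ |
|---|---|---|
| (a) | $1$ | $1$ |
| (b) | $R^{1/6}$ | $R^{2/3}$ |
| (c) | $1$ | $R^{1/3}$ |

In each case the assumption on $\gamma$ implies
$$K\lesssim\mathcal E^{1/2-\sigma_0}\quad\text{for some }\sigma_0>0.\tag{3.5}$$
Say that $\varphi$ has *size* $A$ if $N_q(\varphi)\le C_qA$ for all large $q$. By (2.4) and (3.1),
$$|\mathcal R(\varphi)|\lessapprox KA\quad\text{if }\varphi\text{ has size }A.\tag{3.6}$$

The Hölder and Sobolev inequalities give $\int_Q\rho|u|^2+\int_{I\times\omega}|\eta_t|^2\lessapprox K$. Now test (S4) with $\eta$. The damping term vanishes by periodicity, and $\eta e_d$ has size $\mathcal E^{1/2}$. So $\int|\Delta\eta|^2\lessapprox K\mathcal E^{1/2}$. By (3.5), it remains to prove
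$$\int_Qp=o(\mathcal E).\tag{3.7}$$

### 3.3 Smoothed geometry and a Hardy inequality

Let $\eta_\ell$ be the mollification of $\eta$ in $x$, by an even kernel, at scale $\ell=c_0\mathcal E^{-1/2}$. Then
$$\|\eta-\eta_\ell\|_\infty\lesssim\sum_k|\hat\eta_k|\min(1,\ell^2|k|^2)\lesssim\ell\|\eta\|_{H^2}.$$
Fix $c_0$ so that $|\eta-\eta_\ell|\le1/16$. Put
$$S=\mathcal E^{1/2}+\|\nabla\eta_\ell\|_{L^\infty(I\times\omega)}.$$
Since $H^2(\omega)\subset W^{1,q}$ for all finite $q$, we have $S\lessapprox\mathcal E^{1/2}$. Standard mollifier estimates, Ladyzhenskaya's inequality and (2.3) give
$$
\begin{gathered}
\|\nabla^2\eta_\ell\|_{L^\infty L^q}\lesssim S^{2-2/q}\quad(2\le q\le\infty),\qquad\|\nabla(\eta-\eta_\ell)\|_{L^\infty L^4}\lesssim S^{1/2},\\
\|\partial_t\eta_\ell\|_{L^2L^{q_2}}+S^{-1}\|\nabla\partial_t\eta_\ell\|_{L^2L^{q_2}}\lesssim U.
\end{gathered}\tag{3.8}
$$
In particular, $Z:=|\nabla\eta_\ell|^2+|\nabla^2\eta_\ell|\lesssim S^2$. We gain a factor $S^{1/2}$ when $Z$ multiplies a function vanishing on the plate.

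**Lemma 3.2.** *Let $d=3$ and fix $t$. If $w\in H^1(\Omega)$ and $\operatorname{tr}_\eta w=0$, then $\|Zw\|_3\lesssim S^{3/2}\|w\|_{H^1}$.*

*Proof.* Normalize $\|w\|_{H^1}=1$ and put $X=\||w|\nabla\eta_\ell\|_3$. Let $s\in[0,1)$ be the fractional part of $z-\eta$. Integrating $\operatorname{div}_x(s|w|^3|\nabla\eta_\ell|\nabla\eta_\ell)$ over $\Omega$ gives
$$\int|w|^3|\nabla\eta_\ell|\,\nabla\eta_\ell\cdot\nabla\eta\lesssim\int|w|^2|\nabla w||\nabla\eta_\ell|^2+\int|w|^3|\nabla\eta_\ell||\nabla^2\eta_\ell|.$$
To justify this, mollify the sawtooth function. The contribution of its jump tends to zero by dominated convergence, because $\operatorname{tr}_\eta w=0$ and $(w^*)^3|\nabla\eta|\in L^1(\omega)$.

The first term on the right is at most $XS\|w\|_6\|\nabla w\|_2\lesssim XS$. By (2.2) and (3.8), the second is at most $X\|w|\nabla^2\eta_\ell|^{1/2}\|_3^2\lesssim XS$. By the same estimates, the left side is at least
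$$X^3-X^2\||w|\nabla(\eta-\eta_\ell)\|_3\ge X^3-CX^2S^{1/2}.$$
Hence $X\lesssim S^{1/2}$. Finally, $\|Zw\|_3\lesssim SX+\|\nabla^2\eta_\ell\|_4\lesssim S^{3/2}$. ∎

Choose $\chi_1,\chi_2\in C^\infty(\mathbb T;[0,1])$ such that $\chi_1=1$ on $[\frac14,\frac34]$, $\chi_2=1$ on $\operatorname{supp}\chi_1$, and $\operatorname{supp}\chi_2\subset[\frac18,\frac78]$. The functions $\zeta_i=\chi_i(z-\eta_\ell)$ are compactly supported in $Q^\eta$.

Define a truncated density and its average over thin vertical columns:
$$b=\frac{R\rho}{R+\rho},\qquad\beta(t,x)=\int_{|x'|\le1}\bar b(t,x-x'/S)\,dx'.$$
Since $0\le b\le\min(\rho,R)$, we have $\|\beta\|_{L^\infty L^q}\lesssim R^{1-1/q}$ for $1\le q\le\infty$. By (S2),
$$\partial_tb=-\operatorname{div}(bu)+R^{-1}b^2\operatorname{div}u.\tag{3.9}$$

### 3.4 Pressure in dense columns

**Lemma 3.3.** $\int_Qp\,\zeta_2\beta=o(\mathcal ER)$.

*Proof.* On $\omega$ put $\xi=\nabla\Delta^{-1}(\beta-\int_\omega\beta)$. Elliptic estimates and (3.9) give
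$$\|\xi\|_{L^\infty W^{1,q}}\lesssim R,\qquad\|\partial_t\xi\|_{L^2L^{q_2}}\lesssim RU,\qquad\|\xi\|_{L^\infty}\lessapprox R^{(d-2)/2}.$$
We test (S3) with the Piola-type lift
$$\varphi=\zeta_2\,(\xi,\ \xi\cdot\nabla\eta_\ell).$$
The two terms containing $\chi_2'$ cancel in its divergence, so $\operatorname{div}\varphi=\zeta_2(\beta-\int_\omega\beta)$.

By (3.8), $\varphi$ satisfies all the bounds of a field of size $SR$, except for the terms
$$\zeta_2\,\xi\cdot\nabla\partial_j\eta_\ell-\chi_2'(z-\eta_\ell)\,\partial_j\eta_\ell\ \xi\cdot\nabla\eta_\ell$$
in $\partial_j\varphi_d$, $j<d$. These are bounded by $C|\xi|Z$. In the convective integral they multiply only $\rho u_du_j$. Since (3.6) holds term by term,
$$\int_Qp\,\zeta_2\beta\lessapprox\mathcal E+KSR+R^{(d-2)/2}\big(US^2+\mathcal J\big),\qquad\mathcal J=\int_Q\rho|u||u_\parallel|Z.$$
By (3.5) and $U\lessapprox R^{1/6}$, each term not involving $\mathcal J$ is smaller than $\mathcal ER$ by a positive power of $\mathcal E$.

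In cases (a) and (c), use $\mathcal J\lessapprox K\mathcal E$. This gives $R^{(d-2)/2}\mathcal J\lessapprox\mathcal ER^{5/6}$.

In case (b), apply Lemma 3.2 to $u_\parallel$, which vanishes on the plate. Then
$$R^{1/2}\mathcal J\le R^{1/2}\int_I\|\rho\|_2\|u\|_6\|Zu_\parallel\|_3\lesssim RU^2S^{3/2}\lessapprox\mathcal ER\cdot R^{\frac13-\frac{\gamma-1}4}.$$
The last exponent is negative because $\gamma>7/3$. ∎

### 3.5 From columns to points

**Lemma 3.4.** $\int_Qp\,\zeta_1b=o(\mathcal ER)$.

*Proof.* Let $\mathcal K$ be the gradient of the fundamental solution of $\Delta$ on $\mathbb R^d$, multiplied by a smooth cutoff that is supported in $B_{1/4}$ and equals 1 near 0. Then $\operatorname{div}\mathcal K=\delta_0-k$ with $k\in C_c^\infty(B_{1/4})$. For periodic $g$, put $g_S(x,z)=g(x/S,z)$ and
$$\mathcal Bg(x,z)=\big(S^{-1}\mathcal K_\parallel*g_S,\ \mathcal K_d*g_S\big)(Sx,z).$$
This is a convolution operator on $\Omega$, bounded on $L^\infty$ uniformly in $S$. The Calderón–Zygmund theorem and a change of variables give
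$$\|\mathcal Bg\|_{W^{1,q}}\le C_qS\|g\|_q\qquad(1<q<\infty).$$

Let $\Phi=\mathcal Bb$. By (3.9) and $H^1\subset L^{q_1}$, we have $\|\partial_t\Phi\|_{L^2L^{q_1}}\lesssim SRU$. Together with (3.8), this shows that $\zeta_1\Phi$ has size $SR$.

Next, $|\operatorname{div}\Phi-b|\lesssim\beta$. Splitting $\mathcal K$ at radius $\theta\in(0,1)$ gives
$$S|\Phi_\parallel|+|\Phi_d|\lesssim\theta R+\theta^{1-d}\beta.$$
Since $|\nabla\eta_\ell|\le S$, it follows that
$$\operatorname{div}(\zeta_1\Phi)=\zeta_1\operatorname{div}\Phi+\chi_1'(z-\eta_\ell)\,(\Phi_d-\nabla\eta_\ell\cdot\Phi_\parallel)\ge\zeta_1b-C\theta R-C\theta^{1-d}\zeta_2\beta.$$
Test (S3) with $\zeta_1\Phi$. By (3.5) and (3.6),
$$\int_Qp\,\zeta_1b\le C\theta\,\mathcal ER+C\theta^{1-d}\int_Qp\,\zeta_2\beta+o(\mathcal ER).$$
The claim follows from Lemma 3.3, since $\theta$ is arbitrary. ∎

*Proof of (3.7).* If $\theta\in(0,1)$ and $\rho\ge\theta R$, then $b\ge\theta R/2$. Hence
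$$\int_Qp\,\zeta_1\le m\theta^{\gamma-1}\mathcal E+\frac2{\theta R}\int_Qp\,\zeta_1b.$$
By Lemma 3.4, $\int_Qp\,\zeta_1=o(\mathcal E)$.

Now choose $g$ with $g(0)=0$ and $g'=1-\chi_0$, where $\chi_0\ge0$ is smooth, has integral 1, and is supported in $[\frac38,\frac58]$. The field $g(z-\eta)e_d$ has size $\mathcal E^{1/2}$, and $\chi_0(z-\eta)\lesssim\zeta_1$. Lemma 2.2, (3.5) and (3.6) give
$$\int_Qp\le C\int_Qp\,\zeta_1+o(\mathcal E)=o(\mathcal E).\qquad∎$$

This proves the energy bound in Theorem 2.

## 4. Compactness at bounded energy

In §§4–5 we assume only $\gamma>d/2$. Fix $a=\gamma+6$. For $\delta\in[0,1]$ put
$$p_\delta=\rho^\gamma+\delta\rho^a,\qquad H_\delta=\frac{\rho^\gamma}{\gamma-1}+\frac{\delta\rho^a}{a-1}.$$
Let $E_\delta$ be the energy with potential $H_\delta$. A *$(0,\delta)$-solution* is a weak solution with $p_\delta,E_\delta$ in place of $p,E$.

For $\varepsilon,\delta\in(0,1]$, an *$(\varepsilon,\delta)$-solution* is defined by the following further changes.

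* Condition (S1) is dropped, and $\varepsilon^{-1}\|\operatorname{tr}_\eta u-\eta_te_d\|_2^2$ is added to the left side of (S5).
* The damping $\nu$ is replaced by $\nu+\varepsilon$.
* The term $\varepsilon\int_Q((\nabla\rho\cdot\nabla)u+\rho u)\cdot\varphi$ is added to $\mathcal R(\varphi)$.
* Condition (S2) is replaced by $\rho\in L^2H^1\cap L^{a+1}(Q)$ and
$$\partial_t\rho+\operatorname{div}(\rho u)=\varepsilon\Delta\rho+\varepsilon(m-\rho),\qquad\int_Q\rho\operatorname{div}u\le0.\tag{4.1}$$

Lemma 2.2 remains valid, because now $\eta_t\in L^2H^1$. Testing (4.1) with $\rho$ gives
$$\varepsilon\int_Q|\nabla\rho|^2=-\frac12\int_Q\rho^2\operatorname{div}u+\varepsilon\int_Q(m-\rho)\rho.\tag{4.2}$$

Let $T_k(s)=kT_1(s/k)$, where $T_1$ is smooth and concave, equals $s$ on $[0,1]$, and is constant on $[3,\infty)$. Let $\mathcal A=\nabla\Delta^{-1}$ on $\Omega$, extended by zero on constants, and let $\mathcal A_{ij}=\partial_i\mathcal A_j$. We use three standard results.

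* **(F1)** (DiPerna–Lions; see [6, 9].) If $\rho\in L^2(Q)$ and $u\in L^2H^1$ solve the continuity equation, then (S2) holds.
* **(F2)** (Feireisl [3]; [6, Lemma 3.8].) Suppose $(\rho_n,u_n)$ satisfy (S2), $\rho_n\rightharpoonup\rho$ in $L^\gamma(Q)$ and $u_n\rightharpoonup u$ in $L^2H^1$. If $\sup_k\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^s(Q)}<\infty$ for some $s>2$, then $(\rho,u)$ satisfies (S2).
* **(F3)** ([7, Lemma 3.4].) If $v_n\rightharpoonup v$ in $L^{s_1}$ and $w_n\rightharpoonup w$ in $L^{s_2}$, with $1/s=1/s_1+1/s_2<1$, then $v_n\mathcal A_{ij}w_n-w_n\mathcal A_{ij}v_n\rightharpoonup v\mathcal A_{ij}w-w\mathcal A_{ij}v$ in $L^s$.

**Proposition 4.1.** *Let $(\rho_n,u_n,\eta_n)$ be $(\varepsilon_n,\delta_n)$-solutions of mass $m$ whose time-integrated energies are bounded. Let their damping coefficients converge to $\nu$, and let their forces converge in norm to $(F,f)$. Assume one of the following:*

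* **(A)** *$0<\varepsilon_n\to0$ and $\delta_n=\delta>0$;*
* **(B)** *$\varepsilon_n=0$ and $0\le\delta_n\to\delta=0$.*

*Then a subsequence converges to a $(0,\delta)$-solution. The convergence is weak in $L^2H^1$ for $u_n$, strong in $L^\gamma(Q)$ for $\rho_n$, and strong in $L^2H^2\cap H^1L^2$ for $\eta_n$. The energies converge in $\mathcal D'(I)$.*

*Proof.* We pass to subsequences freely. Let $\Gamma=a$ in (A) and $\Gamma=\gamma$ in (B). Write $p_n=p_{\delta_n}(\rho_n)$.

**Step 1: bounds.** As in (3.2), the energies are bounded in $L^\infty(I)$ and the dissipations in $L^1(I)$. So $\operatorname{tr}_{\eta_n}u_n$ is bounded in $L^2$, and hence $u_n$ is bounded in $L^2H^1$. In (A), (4.2) bounds $\sqrt{\varepsilon_n}\nabla\rho_n$ in $L^2$. The added term in the momentum equation therefore tends to zero in $L^1(Q)$.

We obtain $u_n\rightharpoonup u$ in $L^2H^1$, $\rho_n\to\rho$ in $C_w(I;L^\Gamma)$, and $\eta_n\to\eta$ in $C(I;W^{1,q})$ for all finite $q$. Since $L^\Gamma\Subset H^{-1}$, we have $\rho_nu_n\rightharpoonup\rho u$, and the continuity equation holds in the limit. Condition (S1) follows from (2.1). Every compact subset of $Q^\eta$ lies in $Q^{\eta_n}$ for large $n$.

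For some $r>1$, the functions
$$\rho_n|u_n|\big(|\partial_t\eta_n|+|\partial_t\eta|\big)+\big(\rho_n|u_n|^2+|\nabla u_n|\big)\big(1+|\nabla\eta_n|\big)\quad\text{are bounded in }L^1L^r.\tag{4.3}$$
In (A) this follows from $a>6$. In (B) it follows from $\gamma>d/2$, (2.2) and (2.3).

**Step 2: fluid momentum.** The momenta $\rho_nu_n$ are bounded in $L^\infty L^{2\Gamma/(\Gamma+1)}$, and this exponent exceeds $2d/(d+2)$. For $\phi\in C_c^\infty(Q^\eta)$, (S3) bounds $\partial_t(\phi\rho_nu_n)$ in $L^1H^{-3}$. By the Aubin–Lions–Simon lemma, $\phi\rho_nu_n$ converges in $L^2H^{-1}$.

Also $\|(1-\phi)\rho_nu_n\|_{L^2H^{-1}}\lesssim\|1-\phi\|_{L^2L^s}$ for some finite $s$. This can be made arbitrarily small, since the graph is a null set. Hence
$$\rho_nu_n\to\rho u\quad\text{in }L^2H^{-1}.$$
It follows that $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^s(Q)$ for some $s>1$.

**Step 3: plate velocity.** For $\psi\in V$, (S4) bounds $\int_\omega(\partial_t\eta_n+\overline{\rho_nu_{n,d}})\psi$ in $W^{1,1}(I)$. By Step 2, $\int_\omega\partial_t\eta_n\,\psi$ converges in $L^2(I)$. This extends to every $\psi\in L^2(\omega)$, because $\partial_t\eta_n$ takes values in the $L^2$-closure of $V$. So each spatial Fourier coefficient of $\partial_t\eta_n$ converges in $L^2(I)$.

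The $\eta_n$ are uniformly $C^{1/2}$ in $x$. By (2.1) and the first estimate of Lemma 2.1, the traces $w_n=\operatorname{tr}_{\eta_n}u_{n,d}$ satisfy
$$\|w_n(\cdot,\cdot+h)-w_n\|_{L^2(I\times\omega)}\lesssim|h|^{1/4}.$$
Their high spatial frequencies are thus uniformly small. Since $\partial_t\eta_n-w_n\to0$ in $L^2$, we conclude that $\partial_t\eta_n\to\partial_t\eta$ in $L^2(I\times\omega)$.

**Step 4: elastic energy.** Test (S4) with $\eta_n-\eta$. Splitting at $\rho_n=k$ and using (4.3), we get
$$\int_Q\rho_n|u_n||\partial_t(\eta_n-\eta)|\le Ck\|\partial_t(\eta_n-\eta)\|_{L^2}+C(m/k)^{1-1/r}.$$
So this term tends to zero. By Steps 1 and 3, so do all the other terms apart from $\int\Delta\eta_n\Delta(\eta_n-\eta)$. That term must then tend to zero too, and $\eta_n\to\eta$ in $L^2H^2$.

**Step 5: the pressure is equi-integrable.** Let $\chi_h\in C^\infty(\mathbb T)$ satisfy $1_{[-h,h]}\le\chi_h\le1_{[-2h,2h]}$. Test (S3) with $g(z-\eta_n)e_d$, where $g(0)=0$ and $g'=\chi_h-\int\chi_h$. By (4.3),
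$$\int_Qp_n\,\chi_h(z-\eta_n)\lesssim h^{1-1/r}.\tag{4.4}$$

Away from the plate, test with $\phi\mathcal Ab_n$, where $0\le\phi\in C_c^\infty(Q^\eta)$ and $b_n$ is chosen as follows.

* In (A), take $b_n=\rho_n$, which is admissible since $\rho_n\in L^{a+1}$. Then $\mathcal Ab_n$ is bounded in $L^\infty W^{1,a}$. By (4.1), its time derivative is bounded in $L^2(Q)$, as is $\rho_nu_n$.
* In (B), take $b_n=(1+T_k(\rho_n))^\theta$ with $\theta>0$ small. Uniformly in $k$ and $n$, $\mathcal Ab_n$ is bounded in $L^\infty W^{1,\gamma/\theta}$. By (S2), its time derivative is bounded in $L^2L^s$. Here $s$ can be any number below 6 if $d=3$, and any finite number if $d=2$, provided $\theta$ is small enough.

In both cases Hölder's inequality bounds all terms except $\int\phi\,p_nb_n$. In (B) this uses $\gamma>d/2$, and we then let $k\to\infty$. Thus
$$\int_Q\phi\,p_n\rho_n^\theta\le C_\phi,\qquad\text{with }\theta=1\text{ in (A)}.\tag{4.5}$$
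By (4.4) and (4.5), $p_n$ is equi-integrable on $Q$. In (B) they also give $\delta_n\rho_n^a\to0$ in $L^1(Q)$. The limit therefore satisfies (S3) with the weak limit of $p_n$ as pressure. It also satisfies (S4).

**Step 6: effective viscous flux.** Now let $b_n=\rho_n$ in (A) and $b_n=T_k(\rho_n)$ in (B). Write $\partial_tb_n+\operatorname{div}(b_nu_n)=h_n$. In (A), $\mathcal Ah_n\to0$ in $L^2(Q)$. In (B), $h_n$ converges weakly in $L^2(Q)$.

Hence $b_n$ converges to some $b$ in $C_w(I;L^s)$, with $s=a$ in (A) and every finite $s$ in (B). So $\mathcal Ab_n\to\mathcal Ab$ uniformly, and $b$ satisfies the limit transport equation.

Test the $n$-th momentum equation with $\phi\mathcal Ab_n$ and the limit equation with $\phi\mathcal Ab$. The terms in which $\mathcal Ab_n$ is not differentiated converge to their counterparts. So does $\int\phi\rho_nu_n\cdot\mathcal Ah_n$, using Step 2 in case (B). Since $\mathcal Ab_n$ is a gradient, the viscous term equals $\mu_*\int\phi\,b_n\operatorname{div}u_n$ up to convergent terms, where $\mu_*=(2-\frac2d)\mu+\mu_b>0$.

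The remaining inertial terms are, up to sign,
$$\sum_{i,j}\int_Qu_{n,j}\Big(\phi\rho_nu_{n,i}\,\mathcal A_{ij}b_n-b_n\,\mathcal A_{ij}(\phi\rho_nu_{n,i})\Big).$$
The bracket is bounded in $L^\infty L^s$ for some $s>2d/(d+2)$. By Step 2 and (F3), it converges weakly for almost every $t$, and hence strongly in $L^2H^{-1}$. Subtracting the two identities gives
$$\lim_n\int_Q\phi\,(p_n-\mu_*\operatorname{div}u_n)(b_n-b)=0\qquad\text{for }\phi\in C_c^\infty(Q^\eta).\tag{4.6}$$

**Step 7: strong convergence of the density.** For any pair satisfying (S2), the choice $B(\rho)=\rho\int_1^\rho T_k(s)s^{-2}ds$ and periodicity give
$$\int_QT_k(\rho)\operatorname{div}u=0.\tag{4.7}$$

*Case (A).* By (F1), the limit satisfies (S2). So $\int_Q\rho\operatorname{div}u=0$. Let $w$ be the weak limit of $(\rho_n-\rho)\operatorname{div}u_n$ in $L^{3/2}(Q)$. By (4.1), $\int_Qw\le0$. For $\phi\ge0$, (4.5) and (4.6) give
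$$\mu_*\int_Q\phi w=\lim_n\int_Q\phi\,\big(p_\delta(\rho_n)-p_\delta(\rho)\big)(\rho_n-\rho)\ge\delta\limsup_n\int_Q\phi|\rho_n-\rho|^{a+1}.$$
Thus $w\ge0$, so $w=0$, and $\rho_n\to\rho$ in measure.

*Case (B).* Write $b^k$ for the weak limit of $T_k(\rho_n)$. By equi-integrability, (4.6) extends to $\phi=1$. By convexity and concavity, the weak limit of $\rho_n^\gamma$ is at least $\rho^\gamma$, and $b^k\le T_k(\rho)$. Therefore
$$
\begin{aligned}
O_k&:=\limsup_n\int_Q|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}\le\lim_n\int_Q(\rho_n^\gamma-\rho^\gamma)\big(T_k(\rho_n)-T_k(\rho)\big)\\
&\le\lim_n\int_Q\rho_n^\gamma\big(T_k(\rho_n)-b^k\big)=\mu_*\lim_n\int_Q\big(T_k(\rho_n)-b^k\big)\operatorname{div}u_n .
\end{aligned}
$$
The right side is at most $CO_k^{1/(\gamma+1)}$. So $\sup_kO_k<\infty$, and (F2) gives (S2) for the limit. Applying (4.7) to the sequence and to the limit yields
$$O_k\le\mu_*\int_Q\big(T_k(\rho)-b^k\big)\operatorname{div}u.$$
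As $k\to\infty$, $T_k(\rho)-b^k$ tends to zero in $L^1$ and stays bounded in $L^{\gamma+1}$. It therefore tends to zero in $L^2$. Hence $O_k\to0$, and $\rho_n\to\rho$ in $L^1(Q)$.

In both cases, equi-integrability now gives $p_n\to p_\delta(\rho)$ and $H_{\delta_n}(\rho_n)\to H_\delta(\rho)$ in $L^1(Q)$. With Steps 2–4, this proves convergence of the energies. Condition (S5) follows by weak lower semicontinuity of the dissipation. ∎

## 5. Approximate solutions with an energy cutoff

Fix $M>H_1(m)$ and put $\Lambda(s)=\min\{1,(M+1-s)_+\}$.

**Proposition 5.1.** *For $\varepsilon,\delta\in(0,1]$ there is an $(\varepsilon,\delta)$-solution of mass $m$ with forces $(\lambda F,\lambda f)$, where*
$$\lambda=\Lambda\Big(\int_IE_\delta\Big),\qquad\int_IE_\delta\le M+1.\tag{5.1}$$

*Proof.* Let $X_n$ be the space of vector-valued trigonometric polynomials on $\Omega$ of degree at most $n$. Let $V_n$ be increasing finite-dimensional subspaces with dense union in $V$. Put $\mathcal X=C(I;X_n)\times C^1(I;V_n)$.

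**A linear problem.** Let $(\tilde u,\tilde\eta)\in\mathcal X$, and consider the parabolic equation in (4.1) with velocity $\tilde u$. Its period map preserves nonnegativity and is a contraction in $L^1$ with factor $e^{-\varepsilon}$. So it has a unique periodic solution $\rho$, and this solution has mass $m$. By parabolic regularity, $\tilde u\mapsto\rho\in C^1(I;C^2)$ is continuous and bounded on bounded sets. The comparison principle gives
$$\rho\ge\varepsilon m\exp\Big(-\varepsilon-\int_I\|\operatorname{div}\tilde u\|_\infty\Big).\tag{5.2}$$

Put $\lambda=\Lambda(\int_IE_\delta(\rho,\tilde u,\tilde\eta))$. For $\sigma\in[0,1]$, we seek periodic $(u,\eta)$ with values in $X_n\times V_n$ such that, for all $(\varphi,\psi)\in X_n\times V_n$,
$$
\begin{aligned}
&\frac d{dt}\Big(\int_\Omega\rho u\cdot\varphi+\int_\omega\eta_t\psi\Big)+\int_\Omega\Big[\mathbb S(\nabla u):\nabla\varphi-\rho u\cdot(\tilde u\cdot\nabla)\varphi+\varepsilon\big((\nabla\rho\cdot\nabla)u+\rho u\big)\cdot\varphi\Big]\\
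&\quad+\int_\omega\Big[\Delta\eta\Delta\psi+(\nu+\varepsilon)\nabla\eta_t\cdot\nabla\psi+\tfrac1\varepsilon(\operatorname{tr}_{\tilde\eta}u-\eta_te_d)\cdot(\operatorname{tr}_{\tilde\eta}\varphi-\psi e_d)\Big]\\
&=\sigma\Big(\int_\Omega p_\delta(\rho)\operatorname{div}\varphi+\lambda\int_\Omega\rho F\cdot\varphi+\lambda\int_\omega f\psi\Big).
\end{aligned}\tag{5.3}
$$
This is a linear ODE system with a positive definite mass matrix. Let $E_{\rm mech}$ denote the kinetic plus elastic energy. Testing with $(u,\eta_t)$ and using the equation for $\rho$ gives
$$\dot E_{\rm mech}+\mathcal D=\sigma\Big(\int_\Omega p_\delta\operatorname{div}u+\lambda W\Big),\tag{5.4}$$
where
$$\mathcal D=\int_\Omega\Big(\mathbb S(\nabla u):\nabla u+\frac\varepsilon2(m+\rho)|u|^2\Big)+(\nu+\varepsilon)\|\nabla\eta_t\|_2^2+\frac1\varepsilon\|\operatorname{tr}_{\tilde\eta}u-\eta_te_d\|_2^2.$$
We have $\mathcal D\ge c_\varepsilon(\|u\|_{H^1}^2+\|\sqrt\rho\,u\|_2^2+\|\eta_t\|_2^2)$. Testing with $(0,\eta)$ gives
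$$\int_I\|\Delta\eta\|_2^2\le C_\varepsilon\Big(1+\int_I\mathcal D\Big).\tag{5.5}$$

If $\sigma=0$, then (5.4) forces $u=0$ and $\eta_t=0$, and (5.3) then forces $\eta=0$. By the Fredholm alternative, (5.3) has a unique periodic solution for each $\sigma$. By linearity it has the form $\sigma\mathcal T(\tilde u,\tilde\eta)$.

By (5.2)–(5.5), $\mathcal T$ maps bounded subsets of $\mathcal X$ to bounded subsets of $H^1(I;X_n)\times H^2(I;V_n)$. So $\mathcal T:\mathcal X\to\mathcal X$ is compact. By uniqueness it is also continuous.

**The fixed point.** Suppose $(u,\eta)=\sigma\mathcal T(u,\eta)$. Multiply the equation for $\rho$ by $\sigma H_\delta'(\rho)$ and add the result to (5.4):
$$\frac d{dt}\Big(E_{\rm mech}+\sigma\!\int_\Omega H_\delta\Big)+\mathcal D+\sigma\varepsilon\int_\Omega\Big(H_\delta''|\nabla\rho|^2+H_\delta'(\rho)(\rho-m)\Big)=\sigma\lambda W.\tag{5.6}$$
By convexity, $\int_\Omega H_\delta'(\rho)(\rho-m)\ge\int_\Omega H_\delta(\rho)-H_\delta(m)\ge0$. Also $\int_I|W|\le C_\varepsilon(\int_I\mathcal D)^{1/2}$. Integrating (5.6) therefore bounds $\int_I\mathcal D$ and $\sigma\int_QH_\delta$, uniformly in $\sigma$.

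With (5.5), this bounds the time average of $E_{\rm mech}+\sigma\int H_\delta$. By (5.6), its supremum is then bounded too. In view of (5.2), $(u,\eta)$ is bounded in $\mathcal X$. Schaefer's theorem gives a fixed point $(u_n,\eta_n)$ of $\mathcal T$, with density $\rho_n$.

If $\int_IE_\delta>M+1$, then $\lambda=0$. By (5.6), $u_n=0$ and $\partial_t\eta_n=0$, so $\eta_n=0$ and $\rho_n=m$. Then $E_\delta=H_\delta(m)<M$, a contradiction. Hence (5.1) holds. Testing the density equation with $1+\log\rho_n$ gives $\int_Q\rho_n\operatorname{div}u_n\le0$.

**The limit $n\to\infty$.** By (5.1) and (5.6), the energy is bounded in $L^\infty(I)$ and all dissipation terms are bounded in $L^1(I)$. We may assume $u_n\rightharpoonup u$ in $L^2H^1$ and $\eta_n\to\eta$ in $C(I;W^{1,q})$ for all finite $q$. By (2.1), the traces converge weakly in $L^2$.

The functions $\rho_n^{a/2}$ are bounded in $L^\infty L^2\cap L^2H^1$, so $\rho_n$ is bounded in $L^{5a/3}(Q)$. By (4.2) and the equation, $\rho_n$ is bounded in $L^2H^1\cap H^1H^{-1}$. Hence $\rho_n\to\rho$ in $L^{a+1}(Q)$, and (4.1) holds in the limit. Comparing (4.2) for $\rho_n$ and $\rho$ gives $\nabla\rho_n\to\nabla\rho$ in $L^2(Q)$.

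For fixed $\varphi\in X_k$ and $\psi\in V_k$, (5.3) bounds $\int\rho_nu_n\cdot\varphi$ and $\int\partial_t\eta_n\,\psi$ in $W^{1,1}(I)$. The momenta are bounded in $L^\infty L^{2a/(a+1)}$, and $\partial_t\eta_n$ is bounded in $L^2H^1$. As in Steps 2 and 3 above, $\rho_nu_n\to\rho u$ in $L^2H^{-1}$ and $\partial_t\eta_n\to\partial_t\eta$ in $L^2$.

We can now pass to the limit in (5.3). Comparing the equation tested with $(0,\eta_n)$ and its limit tested with $(0,\eta)$ gives $\Delta\eta_n\to\Delta\eta$ in $L^2$. So the energies converge in $\mathcal D'(I)$. This preserves (5.1), and (5.6) yields the energy inequality by lower semicontinuity.

Finally, the penalty term vanishes on pairs $(\varphi,0)$ with $\varphi\in C_c^\infty(Q^\eta)$ and on pairs $(\psi e_d,\psi)$. This gives the modified identities (S3) and (S4). ∎

## 6. Proofs of the theorems

Apply Proposition 4.1 to the solutions of Proposition 5.1, first with $\varepsilon\to0$ and then with $\delta\to0$. The integrated energies converge in both limits. So for every $\gamma>d/2$ and every $M>H_1(m)$, there is a weak solution with forces $(\lambda F,\lambda f)$ such that
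$$\lambda=\Lambda\Big(\int_IE\Big),\qquad\int_IE\le M+1.$$

**Theorem 1(a)–(c).** The bound $C_*$ of §3 holds uniformly for $\lambda\in[0,1]$. Choose $M>\max\{C_*,H_1(m)\}$. Then $\int_IE<M$, so $\lambda=1$.

**Theorem 1(d).** Fix $M>H_1(m)$. If the claim fails, there are forces tending to zero for which the solutions above have $\lambda<1$. They then satisfy $M<\int_IE\le M+1$. Proposition 4.1(B) gives an unforced weak solution with $\int_IE\ge M$.

For this solution, (S5) gives $\nabla u=0$. By (S1), $\eta(t)-\eta(t')$ is constant in $x$. It belongs to $V$, so it vanishes. Thus $\eta_t=0$ and $u=0$, and (S4) gives $\eta=0$. By (S3), $\rho$ is constant in space on the connected set $\omega\times(0,1)$, so $\rho=m$. Hence $E=H_0(m)<M$, a contradiction.

**Theorem 2.** The energy bound was proved in §3. The statement about $\nu\to0$ follows from it and Proposition 4.1(B). ∎
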